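\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BA}{\mathbb A}\newcommand{\BZ}{\mathbb Z}\newcommand{\BQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}\newcommand{\cS}{\mathcal S}\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}\newcommand{\cT}{\mathcal T}\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}\newcommand{\cM}{\mathcal M}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}\newcommand{\sP}{\mathsf P}
\newcommand{\sW}{\mathsf W}\newcommand{\sX}{\mathsf X}\newcommand{\sv}{\mathsf v}
\newcommand{\ft}{\mathfrak t}\newcommand{\ee}{\mathbf e}\newcommand{\bn}{\mathbf n}
\newcommand{\ov}{\overline}\newcommand{\DT}{\mathsf{DT}}\newcommand{\vir}{\mathrm{vir}}
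\DeclareMathOperator{\Exp}{Exp}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Quot}{Quot}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\wt}{wt}

\title[Higher rank elliptic DT theory of points]{Higher rank elliptic Donaldson--Thomas theory of points on affine space and cyclic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fasola, Monavari and Ricolfi proved the Awata--Kanno formula for the rank $r$ K-theoretic Donaldson--Thomas partition function of $\BA^3$. They also defined an elliptic refinement, for which no closed formula had been conjectured even in rank one. We prove such a formula, in every rank and with no restriction on the equivariant parameters. The elliptic series is the Awata--Kanno series times a trace over the ring of symmetric functions. The trace involves one vertex operator and an explicit ordered product, indexed by rational slopes, in the elliptic Hall algebra. The formula extends to arbitrary multiplicative genera, to $\BA^4$, and to the orbifolds $\BA^1\times[\BA^2/\BZ_\ell]$ and $\BA^2\times[\BA^2/\BZ_\ell]$. The K-theoretic formula is not used in the proof, and is recovered as the constant term.
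\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
The Quot scheme of length $n$ quotients of the trivial rank $r$ sheaf on $\BA^3$ is a critical locus. It is acted on by a torus with coordinates $t_1,t_2,t_3,w_1,\dots,w_r$. The equivariant Euler characteristics of its twisted virtual structure sheaf are the K-theoretic Donaldson--Thomas (DT) invariants of $\BA^3$. Put $\ft=t_1t_2t_3$ and $[x]=x^{1/2}-x^{-1/2}$. The main theorem of Fasola--Monavari--Ricolfi \cite[Thm.~A]{FMR}, conjectured by Awata--Kanno \cite{AK}, states that
\begin{equation}\label{AK}
\DT_r^{\rm K}(\BA^3,(-1)^rq,t)=\Exp(\mathsf F_r),\qquad
\mathsf F_r=\frac{[\ft^r]}{[\ft][\ft^{r/2}q][\ft^{r/2}q^{-1}]}\,\frac{[t_1t_2][t_1t_3][t_2t_3]}{[t_1][t_2][t_3]}.
\end{equation}

Inserting the class $\bigotimes_{k\ge1}\Sym^\bullet_{p^k}(T^{\vir}\oplus T^{\vir,\vee})$ defines the \emph{elliptic} series $\DT_r^{\rm ell}$ of \cite[\S\,8]{FMR}, which equals \eqref{AK} at $p=0$. The proof of \eqref{AK} rests on independence of the $w_a$, and this fails for $p\neq0$. It is pointed out in \cite{FMR} that no formula for $\DT_r^{\rm ell}$ was available, even conjecturally. The prediction of Benini--Bonelli--Poggi--Tanzini \cite{BBPT} concerns only the locus $\ft^r=1$.

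This paper extends \eqref{AK} to all $p$, and then to fourfolds and cyclic orbifolds.

\subsection{Main results}
Throughout, we put
\begin{gather*}
t_4=\ft^{-1},\qquad \hbar=t_1t_2,\qquad M=(1-t_1)(1-t_2),\qquad \gamma=(1-\hbar)/M,\\
\sP_3=M(1-t_3),\qquad \sP=\sP_3(1-t_4),\qquad W=w_1+\dots+w_r.
\end{gather*}
A bar inverts all variables.

\subsubsection{Elliptic DT invariants of $\BA^3$}
Let $\cF$ be the ring of symmetric functions in an alphabet $Y$. The elliptic Hall algebra with parameters $t_1,t_2$ acts on $\cF$ through operators $E_{a,b}$ and $F_{a,b}$, of degrees $-b$ and $b$, where $a\ge1$ and $b\in\BZ$ (see \S\,\ref{sec:shuffle}).

For a rational number $\mu\ne0$, the operators with $b/a=\mu$ form a Heisenberg algebra. So $\cF$ is freely generated, from the vacuum vectors of this algebra, by its creation operators. Let $C_\mu(z)$ be the operator which fixes the vacuum vectors and rescales the creation operators as follows:
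\[
E_{a,b}\mapsto\frac{1-z^at_3^b}{1-z^a\ft^b}\,E_{a,b}\quad(\mu<0),\qquad\qquad
F_{a,b}\mapsto\frac{1-z^a\ft^b}{1-z^at_3^b}\,F_{a,b}\quad(\mu>0).
\]
Let $C_0(z)$ multiply the modified Macdonald polynomial $\widetilde H_\lambda$ by
\[
\Exp\Bigl(\frac{z}{1-z}\,\gamma\,(D_\lambda\ov D_\lambda-1)\Bigr),\qquad D_\lambda=1-M\sum_{(i,j)\in\lambda}t_1^it_2^j,
\]
where boxes are numbered from $(0,0)$. Define
\[
\sB(z)=\prod_{\mu\in\BQ}^{\longrightarrow}C_\mu(z),\qquad
(\cV f)[Y]=\Exp\Bigl(\frac{WY}{M}\Bigr)\,f\Bigl[Y-\frac{1-\ft}{1-t_3}\ov W\Bigr].
\]
The arrow always means that slopes \emph{decrease} from left to right. In a fixed degree of $\cF$, and modulo a fixed power of $z$, the product is finite.

\begin{thm}\label{thmA}
For every $r\geq 1$,
\[
\DT_r^{\rm ell}(\BA^3,(-1)^rq,t,w;p)=\Exp(\mathsf F_r)\cdot
\frac{\Tr_\cF\bigl(p^{\deg}\,\sB(\ft^{r/2}q)\,\cV\,\sB(\ft^{-r/2}q)^{-1}\bigr)}{\Tr_\cF\bigl(p^{\deg}\,\cV\bigr)}.
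\]
The denominator equals $\Exp\bigl(\frac p{1-p}(1-(1-\ft)W\ov W/\sP_3)\bigr)$.
\end{thm}

The operator $\sB$ is the same in all ranks, and the framing parameters enter only through $\cV$. The coefficient of $p^d$ is computed, to all orders in $q$, by matrices indexed by partitions of size at most $d$.

\begin{cor}\label{corB}
\textup{(1)} The series in Theorem \ref{thmA} equals
\[
\Exp(\mathsf F_r)\Bigl(1+p\Bigl(1-\frac{(1-\ft)W\ov W}{\sP_3}\Bigr)\bigl(\Exp(-\sP\,\mathsf F_r)-1\bigr)+O(p^2)\Bigr).
\]
The coefficient of $p$ in its plethystic logarithm is not rational in $q$. Thus no formula of the shape \eqref{AK} exists.

\textup{(2)} For a fixed value $\ft\in\mathbb C^*$, the series is independent of $p$ if and only if $\ft^r=1$.
\end{cor}

The ``if'' in (2) is the conjecture made in \cite[\S\,8.3]{FMR}.

\subsubsection{Orbifolds, fourfolds and arbitrary genera}
In \S\,\ref{sec:inv} we attach a series $\mathsf Z^u$ to the rank $r$ Quot schemes of points of $\BA^2\times[\BA^2/\BZ_\ell]$. It has counting variables $z=(z_i)_{i\in\BZ_\ell}$, mass parameters $m_1,\dots,m_r$, and genus parameters $u_1,u_2,\dots$. The choice $u=0$ gives K-theory, and $u_k=p^k$ gives the elliptic genus. Specialising the masses gives the series of $\BA^3$ and of the Calabi--Yau orbifold $\BA^1\times[\BA^2/\BZ_\ell]$.

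Now let $\cF$ be the $\ell$-th tensor power of the ring of symmetric functions, with commuting copies $E^{(i)}_{a,b},F^{(i)}_{a,b}$ of the operators above. Let $\Sigma_u$ be the ring endomorphism multiplying each $k$-th power sum by $u_k$. Put
\begin{equation}\label{Bmu}
B_\mu(z)=\;:\!\exp\Bigl(\sum_{b/a=\mu}\ \sum_{i\in\BZ_\ell}\ \sum_{k\ge1}(z_{i-1}\cdots z_{i-k})^a\,\ft^{kb}\,E^{(i-k)}_{a,b}F^{(i)}_{a,b}\Bigr)\!:\,,
\end{equation}
where the colons place every $E$ to the left of every $F$.

\begin{thm}\label{thmC}
Let $\cV$ be the vertex operator, and $y=(y_i)$ the monomials, attached to the framing in \eqref{framing}. For all $\ell$ and $r$,
\[
\mathsf Z^u=\frac{\Tr_\cF\bigl(\Sigma_u\,\cO(z)\,\cV\,\cO(yz)^{-1}\bigr)}{\Tr_\cF(\Sigma_u\,\cV)},
\qquad\text{where}\quad \cO(z)=\prod_{\mu\in\BQ}^{\longrightarrow}B_\mu(z).
\]
\end{thm}

These are identities of formal power series. We do not study convergence in $p$, nor non-cyclic groups.

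\subsection{Related works}
Formula \eqref{AK} for $r=1$ is due to Okounkov \cite{Ok}. Kool--Rennemo \cite{KR} proved its extension to $\BA^4$, conjectured by Nekrasov--Piazzalunga \cite{NP}. This is the case $\ell=1$, $u=0$ of Theorem \ref{thmC}. Fasola--Monavari \cite{FM} treated tetrahedron instantons, and observed that framing dependence obstructs the elliptic computation. K-theoretic formulae for cyclic orbifolds were conjectured in dimension four by Cao--Kool--Monavari \cite{CKM}, and proved in dimension three and rank one by Thimm \cite{Th}. Kuhn--Liu--Thimm \cite{KLT} obtained operational wall-crossing formulae for threefolds, and made them explicit in the Calabi--Yau limit.

Several ingredients of the proof come from elsewhere. Free field expressions for these partition functions appear in \cite[\S\,4]{BBPT} and \cite{KN}. The stratification argument is Teleman's \cite{Te}, and the sum over Jordan types is analogous to Hua's formula \cite{Hua}. The proof of Theorem \ref{thm:conj} adapts the framing argument of \cite{FMR}. The slope factorisation is due to Burban--Schiffmann and Negu\c t \cite{BS,Ne1,Ne2}. The recursion in \S\,\ref{sec:psi} is modelled on \cite{ABRR}. The $B_\mu$ are modelled on the dynamical operators of Etingof--Varchenko \cite{EV} and on the wall operators in the quantum difference equation of Okounkov--Smirnov \cite{OS}. The new point is that their product over all slopes governs the DT theory of points.

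\subsection{Plan of the paper}
Section \ref{sec:back} collects background and \S\,\ref{sec:inv} defines the invariants. In \S\,\ref{sec:wall} we reduce the sum over all torus fixed points to a single vertex operator, by means of a wall-crossing operator $\cO$. In \S\,\ref{sec:prod} we factor $\cO$ over slopes. The main results are proved in \S\,\ref{sec:ell}.

\section{Background material}\label{sec:back}

\subsection{Coloured characters}
Fix $\ell\ge1$. For Theorem \ref{thmA} one may take $\ell=1$ and ignore colours.

Every variable has a \emph{colour} in $\BZ_\ell$, and colours add in products. The colours of $t_1,t_2,t_3,t_4$ are $0,0,1,-1$. We write $A_i$ for the part of colour $i$ of an expression $A$, and $\psi^k$ for the operation raising all variables to the $k$-th power. Put
\[
\Exp(A)=\exp\sum_{k\ge1}\psi^k(A)/k,\qquad \ee(A)=\Exp(A_0).
\]
If $A_0=\sum\pm a$ is a finite sum of nonconstant monomials, then $\ee(A)$ is the rational function $\prod(1-a)^{\mp1}$. We have
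\begin{equation}\label{flip}
\ee(A)=(-1)^{\rk A_0}(\det A_0)^{-1}\,\ee(\ov A),\qquad\text{and in particular}\qquad \ee(MA)=\ee(\ov{MA}).
\end{equation}
Note also that $\sP_3+\ov\sP_3=\sP=\ov\sP$.

A finite alphabet $X=x_1+\dots+x_n$ has a dimension vector $\bn=(n_i)$, counting its variables of each colour. We put $z^X=\prod z_i^{n_i}$. ``Symmetric'' means symmetric in the variables of each colour. We write $\int_X\Phi$ for the multiplicity in $\Phi[X]$ of the trivial character of $G_\bn=\prod GL_{n_i}$. It is Weyl's constant term, and it kills terms of nonzero degree in $X$.

All scalars lie in $\operatorname{Frac}(\BQ[[t_1,t_2]])((t_3))$, with the framing and mass parameters adjoined.

\subsection{Vertex operators}
Let $Y=\sum Y_i$, where $Y_i$ is an infinite alphabet of colour $i$. Let $\cF=\bigoplus\cF_d$ be the polynomial ring in the power sums $\psi^k(Y_i)$. Put $\Gamma[A|B]f[Y]=\ee(AY)f[Y+B]$. The standard rules for a free boson give
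\begin{gather}
\Gamma[A|B]\,\Gamma[A'|B']=\ee(BA')\,\Gamma[A+A'|B+B'],\label{wick}\\
\Tr_\cF\bigl(\Sigma_u\Gamma[A|B]\bigr)=\prod_k(1-u_k)^{-\ell}\cdot\ee_u(AB),\qquad
\ee_u(A):=\exp\sum_{k\ge1}\frac{u_k}{1-u_k}\frac{\psi^k(A_0)}k.\label{trace}
\end{gather}
We shall use
\[
\eta[X]=\Gamma[-X|M\ov X],\qquad \xi[X]=\Gamma[X/\hbar\,|-M\ov X],\qquad \sA[X]=\Gamma[(t_3-1)X\,|\,M(1-t_4)\ov X].
\]
By \eqref{wick},
\begin{equation}\label{AA}
\sA[X]\,\sA[X']=\ee(-\sP\ov XX')\,\sA[X+X'].
\end{equation}

\subsection{The shuffle algebra}\label{sec:shuffle}
First let $\ell=1$. Put
\[
\zeta(x)=\Exp(Mx)=\frac{(1-t_1x)(1-t_2x)}{(1-x)(1-\hbar x)}=1+\frac1\gamma\Bigl(\frac1{1-x}-\frac1{1-\hbar x}\Bigr).
\]
It satisfies $\zeta(1/x)=\zeta(x/\hbar)$. Let $\cS_n$ consist of the functions $h(x_1,\dots,x_n)/\prod_{i\ne j}(1-\hbar x_i/x_j)$, where $h$ is a symmetric Laurent polynomial over $\BQ(t_1,t_2)$ which vanishes when $\{x_1/x_2,x_2/x_3,x_3/x_1\}=\{t_1,t_2,\hbar^{-1}\}$. It contains all symmetric Laurent polynomials. Let $\cS_{n,b}$ be its part of degree $b$. The product on $\cS=\bigoplus\cS_n$ is
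\[
(f*g)[X]=\sum_{X=X'\sqcup X''}f[X']\,g[X'']\,\ee(MX'\ov{X''}).
\]

\begin{theorem}[{\cite{BS}; \cite[Thms.~1.1, 2.5, Rem.~2.10, Prop.~5.7]{Ne1}; see \cite[\S\,3]{Ne2} for this presentation}]\label{thm:negut}\leavevmode
\begin{enumerate}
\item The algebra $\cS$ is generated by the elements $x^k\in\cS_1$.
\item Up to a scalar there is a unique nonzero $P_{a,b}\in\cS_{a,b}$ such that, for $0<j<a$,
\[
P_{a,b}(cx_1,\dots,cx_j,x_{j+1},\dots,x_a)=o(c^{jb/a})\quad\text{as }c\to\infty\text{ and as }c\to0.
\]
The $P_{a,b}$ of a given slope $b/a$ commute. The monomials in the $P_{a,b}$ with slopes decreasing from left to right form a basis of $\cS$.
\item There is a bilinear pairing on $\cS$ for which $\langle f,x^{k_1}*\dots*x^{k_n}\rangle$ is the constant term of $f\prod x_i^{-k_i}\prod_{i<j}\zeta(x_i/x_j)^{-1}$, expanded in $|x_1|\gg\dots\gg|x_n|$. The basis in \textup{(2)} is orthogonal, and $\prod P_v^{m_v}$ pairs with itself to $\prod m_v!\,\langle P_v,P_v\rangle^{m_v}\ne0$.
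\end{enumerate}
\end{theorem}

Put $\rho(f)=\int_Xf[X]\,\ee((1-M)X\ov X)\,\eta[X]$, with the integrand expanded in $t_1,t_2$. By \eqref{wick}, the maps $\rho$ and $g\mapsto\langle\xi[X],g\rangle$ send $x^{k_1}*\dots*x^{k_n}$ to ordered products of modes of $\gamma\eta$ and of $\xi$. So both are algebra homomorphisms. Define
\[
E_{a,b}=\rho(P_{a,b}),\qquad F_{a,b}=\langle\xi[X],P_{a,b}\rangle/\langle P_{a,b},P_{a,b}\rangle.
\]
Rescaling $P_{a,b}$ does not affect \eqref{Bmu}. Up to scalars, these operators are the standard generators of the elliptic Hall algebra in its Fock representation. We need one further known fact \cite{FHHSY,SV}: there are constants $c_a,c'_a\in\BQ(t_1,t_2)$ such that, for all $\lambda$,
\begin{equation}\label{macd}
E_{a,0}\widetilde H_\lambda=c_a\,\psi^a(D_\lambda)\widetilde H_\lambda,\qquad F_{a,0}\widetilde H_\lambda=c'_a\,\psi^a(\ov D_\lambda)\widetilde H_\lambda.
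\end{equation}

For general $\ell$, let $\cS$ be the tensor product of $\ell$ copies of this algebra, one for each colour. The formulae for $*$ and $\rho$ are unchanged. The copy of colour $i$ has generators $P^{(i)}_{a,b}$, and acts on the functions of $Y_{-i}$ through $E^{(i)}_{a,b}$ and $F^{(i)}_{a,b}$.

\subsection{Local cohomology}\label{sec:loc}
Let a reductive group $G$ and a torus act linearly on a vector space $R$, and let $\Phi$ be a representation. Suppose an invariant closed subset is stratified by smooth invariant subvarieties $S$, with normal bundles $N_S$. The Euler characteristic of the $G$-invariant local cohomology of $\Phi$ along this subset is
\[
\sum_S\chi\bigl([S/G],\ \Phi\otimes(-1)^{\rk N_S}\det N_S\otimes\Sym N_S\bigr),
\]
provided each torus weight receives a finite contribution. This follows by filtering local cohomology by order of pole \cite[\S\,2]{Te}. The factor involving $N_S$ is $\Exp(\ov N_S)$, expanded in the weights of $N_S$.

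\section{Invariants attached to the Quot schemes}\label{sec:inv}

\subsection{The partition function}
Choose variables $w_a,m_a$ for $1\le a\le r$, with $m_a$ of the same colour as $w_a$. Let $r_i$ be the number of $w_a$ of colour $i$. Put $U=\sum m_a$ and
\begin{equation}\label{framing}
\sW=W-U,\qquad y_i=\prod_{w_a\text{ of colour }i}m_a/w_a,\qquad \cV=\cV_\sW=\sA[-\sW/\sP].
\end{equation}
By \eqref{flip},
\begin{equation}\label{flipW}
\ee(\sW\ov X)=y^X\,\ee(\ov\sW X).
\end{equation}

The colours define a subgroup $\BZ_\ell$ of the torus. Its fixed locus in the rank $r$ Quot scheme of points of $\BA^4$ is the Quot scheme of points of $\BA^2\times[\BA^2/\BZ_\ell]$. The torus fixed points are the $r$-tuples $\pi=(\pi_a)$ of solid partitions. Following \cite{NP,KR,CKM}, put
\[
V=\sum_aw_a\sum_{\alpha\in\pi_a}t^\alpha,\qquad \sv=\ov WV-U\ov V-\ov\sP_3V\ov V,\qquad \sigma=\sum_a\#\{(i,i,i,j)\in\pi_a:j>i\}.
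\]
The character $\sv$ has no constant term. Extend $[\,\cdot\,]$ multiplicatively to virtual characters, and define
\[
\mathsf Z^u=\sum_\pi q^V(-1)^\sigma[-\sv_0]\;\ee_u(\sv+\ov\sv),\qquad q=(q_i)_{i\in\BZ_\ell}.
\]
We use the counting variables $z_i=(-1)^{r_i}y_i^{-1/2}q_i$. By \eqref{flip},
\[
q^V(-1)^\sigma[-\sv_0]=z^V\wt(\pi),\qquad \wt(\pi):=(-1)^\sigma\,\ee(\sW\ov V-\sP_3V\ov V).
\]

\subsection{Reduction to threefolds}\label{sec:red}
If $U=t_jW$, the factor $\ee(-U\ov V)$ vanishes unless each $\pi_a$ is a plane partition in the three directions other than $j$.

For $\ell=1$ and $j=4$ we have $\sigma=0$, and $\sv$ is the character $T^{\vir}$ of \cite[\S\,5]{FMR}. Hence $\mathsf Z^u=\DT_r^{\rm ell}$ when $u_k=p^k$. Since $\ov{T^{\vir}}=-\ft\,T^{\vir}$, the series with general $u$ encodes all insertions of polynomials in the Adams operations of $T^{\vir}$ and its dual.

For $j=2$ and any $\ell$ we obtain the series of $\BA^1\times[\BA^2/\BZ_\ell]$. Indeed $\sv-T^{\vir}=B-\ov B$, with $B$ divisible by $1-t_1$. So $\rk B_0=0$, and the sign relating $(-1)^\sigma[-\sv_0]$ to $[-T^{\vir}_0]$ does not depend on $\ell$. For $\ell=1$ this sign is $+1$, because $(-1)^\sigma[-\sv]$ is invariant under permutations of the four axes \cite[Thm.~2.9]{Mo}.

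\subsection{Absence of poles}
The next result is not needed for Theorem \ref{thmA}.

\begin{prop}\label{prop:poles}
Fix $\bn$ and a symmetric Laurent polynomial $\Phi$. The sum of $\wt(\pi)\Phi[V]$, over all $\pi$ of dimension vector $\bn$, is a Laurent polynomial in the $w_a$ and $m_a$.
\end{prop}

\begin{proof}
We may absorb $\ee(-U\ov V)$ into $\Phi$. We use the following results of Kool--Rennemo \cite[\S\S\,1.4, 2--4]{KR}. The Quot scheme of $\BA^4$ is the zero locus of an isotropic section of an orthogonal bundle, with a maximal isotropic subbundle $\Lambda$, on a smooth variety $A$. The spin module defines an equivariant $\BZ/2$-graded coherent sheaf on the Quot scheme. Its localisation contribution at $\pi$ is $\pm\Exp(\ov{T_A-\Lambda})$, with a sign depending only on the torus fixed part of the derivative of the section. Up to a line bundle twist and an overall sign, this contribution is $(-1)^\sigma\Exp(W\ov V-\sP_3V\ov V)$.

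Now take $\BZ_\ell$-fixed parts of all these data. The torus fixed parts do not change. The two exponents above differ by $B-\ov B$, with $B$ a multiple of $V\ov V$. By \eqref{flip}, their comparison therefore changes only by a line bundle and a sign depending on $\bn$. So our sum is the Euler characteristic of a class of equivariant coherent sheaves on the orbifold Quot scheme. Push this class forward along the proper map to $\Sym^n\BA^4$. The framing torus acts trivially there, so only finitely many of its weights occur.
\end{proof}

\section{The wall-crossing operator}\label{sec:wall}

Define
\[
\cT(z)=\cT_\sW(z)=\sum_\pi z^V\wt(\pi)\,\sA[V-\sW/\sP].
\]
The product of the two arguments of $\Gamma$ in the summand is $\sv+\ov\sv-\sW\ov\sW/\sP$. Hence \eqref{trace} gives
\begin{equation}\label{Ztrace}
\mathsf Z^u=\Tr_\cF(\Sigma_u\cT(z))\big/\Tr_\cF(\Sigma_u\cV).
\end{equation}
In this section we compute $\cT(z)$.

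\subsection{A sum over Jordan types}
Let $s$ be a variable of colour $1$. For finite alphabets $X_1,X_2,\dots$, almost all empty, put
\[
\sX=\sum_k(1+s+\dots+s^{k-1})X_k,\qquad \Xi=\sum_{j,k}\ \sum_{i=1}^{\min(j,k)}s^{k-i}X_k\ov X_j.
\]
Summing geometric series gives
\begin{equation}\label{Xi}
(1-s^{-1})\sX\ov\sX=\Xi-s^{-1}\ov\Xi.
\end{equation}
For a symmetric Laurent polynomial $\Phi$, define
\begin{equation}\label{defO}
I_\bn(\Phi)=\sum\int_{X_1,X_2,\dots}\ee\Bigl(\sum_kX_k\ov X_k-\sP_3\Xi\Bigr)\Phi[\sX]\,\Big|_{s=\ft},
\qquad \cO(z)=\sum_\bn z^\bn I_\bn(\sA[X]).
\end{equation}
The first sum is over the dimension vectors of the $X_k$ for which $\sX$ has dimension vector $\bn$. The integrand is expanded in $t_1,t_2,t_3$. The operator $\cO(z)$ preserves degrees, and $\cO(0)=1$. We take \eqref{defO} as the definition of $\cO$, and prove the product formula in \S\,\ref{sec:prod}.

Put $\tau=t_1+t_2+t_3$. For a character $A$, let $\varepsilon(A)=(-1)^{\rk B_0}(\det B_0)^{-1}$, where $B=t_4(\tau-1)A$. Then
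\begin{equation}\label{eps}
\varepsilon(A)\,\ee(-t_4(\tau-1)A)=\ee(-\ft(\ov\tau-1)\ov A),\qquad (\tau-1)-\ft(\ov\tau-1)=-\sP_3.
\end{equation}
Consider the following series in $t_1,t_2,t_3$ and $s^{-1}$, where $X$ has dimension vector $\bn$:
\[
I^s_\bn(\Phi)=\int_X\varepsilon(X\ov X)\,\ee\bigl(s^{-1}X\ov X+(1-s^{-1})\tau X\ov X\bigr)\,\Phi[X].
\]

\begin{lemma}\label{lem:jordan}
Each coefficient in $t$ of $I^s_\bn(\Phi)$ is rational in $s$. After re-expansion at $s=0$, the series $I^s_\bn(\Phi)$ is a monomial times a power series in $t_1,t_2,t_3,s$. Its value at $s=\ft$ is $I_\bn(\Phi)$.
\end{lemma}

\begin{proof}
Let $R$ be the space of $\bn$-dimensional representations of the cyclic quiver, graded so that its coordinate ring has character $\ee(s^{-1}X\ov X)$. For a representation $\Phi$ of $G_\bn$, the integral $\int_X\ee(s^{-1}X\ov X)\Phi$ is the Hilbert series of a finitely generated module over the ring of invariants. So it is rational. By the Grothendieck--Serre formula, its expansion at $s=0$ is the Euler characteristic of the invariant local cohomology of $\Phi$ along the nilpotent cone.

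Stratify that cone by its finitely many orbits. At a point of an orbit, let $X_k$ be the socle of the Jordan blocks of size $k$. The representation then has character $\sX$. A map from a block of size $k$ to a block of size $j$ sends the generator into the lowest $\min(j,k)$ layers. So the endomorphism algebra has character $\ov\Xi_0$, with reductive part $\sum_k(X_k\ov X_k)_0$. By \eqref{Xi}, the normal space to the orbit is $(s\Xi)_0$, which has positive weights in $s$. Thus \S\,\ref{sec:loc} gives
\[
\int_X\ee(s^{-1}X\ov X)\,\Phi[X]=\sum\int_{X_1,X_2,\dots}\ee\Bigl(\sum_kX_k\ov X_k-\Xi+s^{-1}\ov\Xi\Bigr)\Phi[\sX],
\]
with the right side expanded at $s=0$. Apply this to each coefficient in $t$, and use \eqref{Xi}:
\[
I^s_\bn(\Phi)=\sum\int_{X_1,X_2,\dots}\varepsilon(\sX\ov\sX)\,\ee\Bigl(\sum_kX_k\ov X_k+(\tau-1)(\Xi-s^{-1}\ov\Xi)\Bigr)\Phi[\sX].
\]
The factors $\ee(\tau\Xi)$ and $\ee(s^{-1}\ov\Xi)$ are power series in $t$ and $s$. The other factors are Laurent polynomials. So we may set $s=\ft$.

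Then $D=\sX\ov\sX-\ov\Xi$ satisfies $\ov D=t_4D$, by \eqref{Xi}. Hence $t_4(\tau-1)D=(t_1+t_2-1)\ov D+\hbar^{-1}D$. The part of colour $0$ of this character has even rank and determinant $1$. Therefore $\varepsilon(\sX\ov\sX)=\varepsilon(\ov\Xi)$, and \eqref{eps} turns the integrand into that of \eqref{defO}.
\end{proof}

\subsection{Wall-crossing in dimension three}

\begin{prop}\label{prop:three}
Suppose that all the $r_i$ are equal, which is automatic for $\ell=1$, and that $U=t_4W$. Then $\cO(z)\cV=\cT(z)\cO(yz)$.
\end{prop}

\begin{proof}
Let $R$ be the part of colour $0$ of $\ov WV+\ov\tau V\ov V$, where $V$ has dimension vector $\bn$. Its points are three matrices and $r$ vectors, compatible with colours. Let $\cN_\bn$ be the quotient by $G_\bn$ of the locus where the vectors generate $V$. It is a component of the $\BZ_\ell$-fixed locus of the non-commutative Quot scheme. The cotangent bundle of the latter is $\Omega=W\ov V+(\tau-1)V\ov V$.

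By \cite[\S\,3]{FMR}, the Quot scheme of $\BA^3$ is cut out by an invariant section of $t_4\Omega$. Its torus fixed points are reduced and carry the trivial fixed obstruction theory. On $\cN_\bn$ the section takes values in $(t_4\Omega)_0$, and its Koszul class is $\ee(-\ft\ov\Omega)$. By virtual localisation, this class contributes
\[
\ee(\Omega-\ft\ov\Omega)=\ee(W\ov V-\ft\ov WV-\sP_3V\ov V)
\]
at each fixed point. Twist by the signed line bundle which converts $\ee(-\ft\ov WV)$ into $\ee(-t_4W\ov V)$. We obtain
\begin{equation}\label{virloc}
\chi\bigl(\cN_\bn,\ \varepsilon(V\ov V)\,\ee(-t_4\Omega)\,\Phi[V]\bigr)=\sum_\pi\wt(\pi)\Phi[V].
\end{equation}

Now stratify $R$ by the dimension vector $\mathbf k$ of the subspace generated by the vectors. From here on, $V$ denotes this subspace and $X$ the quotient. The class $K=W+(\tau-1)V$ is a vector bundle on $\cN_{\mathbf k}$, namely the kernel of $W\oplus\bigoplus_at_aV\to V$. The normal bundle of the stratum is $(\ov KX)_0$. The quotient stack of the stratum is a vector bundle stack over the product of $\cN_{\mathbf k}$ with the stack of triples of matrices on $X$. Pushing forward along it contributes $\ee((\tau-1)X\ov V)$.

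The scalars on $X$ act with positive weights on both $\ov KX$ and $X\ov V$, so the finiteness condition of \S\,\ref{sec:loc} holds. Apply \S\,\ref{sec:loc} to the class in \eqref{virloc}, with $\ee(-t_4\Omega)$ replaced by $\ee(-s^{-1}\Omega)$, one power of $s^{-1}$ at a time. This gives
\[
I^s_\bn\bigl(\ee((1-s^{-1})W\ov X)\Phi[X]\bigr)=\sum_{\mathbf k}\chi\Bigl(\cN_{\mathbf k},\ \varepsilon(V\ov V)\,\ee(-s^{-1}\Omega)\,I^s_{\bn-\mathbf k}\bigl(J\,\Phi[V+X]\bigr)\Bigr),
\]
where
\[
J=\varepsilon(V\ov X+X\ov V)\,\ee\bigl((1-s^{-1})(K\ov X+(\tau-1)X\ov V)\bigr).
\]
Since $K$ is a vector bundle, $\ee(-s^{-1}K\ov X)$ is a polynomial. Hence $J$ is simply expanded at $X=0$, and each homogeneous term is polynomial in $s^{-1}$. Only finitely many terms contribute. The class $\ee(-s^{-1}\Omega)$ on $\cN_{\mathbf k}$ is also polynomial in $s^{-1}$.

By Lemma \ref{lem:jordan} we may therefore re-expand and set $s=\ft$. By \eqref{eps}, \eqref{flip} and \eqref{flipW}, $J$ becomes $y^X\ee((\ov\sW-\sP\ov V)X)$. With \eqref{virloc}, we get
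\[
\sum_\bn z^\bn I_\bn\bigl(\ee(\sW\ov X)\Phi[X]\bigr)=\sum_{\pi,\mathbf m}z^V\wt(\pi)\,(yz)^{\mathbf m}I_{\mathbf m}\bigl(\ee((\ov\sW-\sP\ov V)X)\,\Phi[V+X]\bigr).
\]
Take for $\Phi[X]$ the matrix entries of $\sA[X-\sW/\sP]$. By \eqref{AA}, the two sides are the entries of $\cO(z)\cV$ and of $\cT(z)\cO(yz)$.
\end{proof}

\subsection{Arbitrary framings}

\begin{theorem}\label{thm:conj}
For every framing, $\cT_\sW(z)=\cO(z)\,\cV_\sW\,\cO(yz)^{-1}$.
\end{theorem}

\begin{proof}
Put $\cR_\sW(z)=\cO(z)^{-1}\cT_\sW(z)\cO(yz)$. Let $\sW'$ be a second framing. By \eqref{flip} and \eqref{flipW},
\[
\wt(\pi,\pi')=\wt(\pi)\wt(\pi')\,y^{V'}\ee(\ov\sW V'+\sW'\ov V-\sP\ov VV').
\]
Expand for $\sW'$ small and compare with \eqref{AA}. This gives
\[
\cT_{\sW+\sW'}(z)=\ee(\ov\sW\sW'/\sP)\,\cT_\sW(z)\,\cT_{\sW'}(yz),
\]
and hence the same identity for $\cR$.

Take $\sW'=c(1-t_4)\sum_{i\in\BZ_\ell}w'_i$, where $w_i'$ has colour $i$ and $c$ has colour $0$. Then $y_i'=t_4w'_{i+1}/w'_i$, and $\cR_{\sW'}=\cV_{\sW'}$ by Proposition \ref{prop:three}. Write $\cV_{\sW'}=\Gamma_-\Gamma_+$, where the creation part is $\Gamma_-=1+O(c)$ and the annihilation part is $\Gamma_+=1+O(c^{-1})$.

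By Proposition \ref{prop:poles}, each coefficient in $z$ of each matrix entry of $\Gamma_-^{-1}\cR_{\sW+\sW'}(z)\Gamma_+^{-1}$ is a Laurent polynomial in $c$. The expansions of this operator at $c=0$ and at $c=\infty$ are
\[
\ee(\ov\sW\sW'/\sP)\,\Gamma_-^{-1}\cR_\sW(z)\Gamma_-\qquad\text{and}\qquad \ee(\sW\ov{\sW'}/\sP)\,\Gamma_+\cR_\sW(y'z)\Gamma_+^{-1}.
\]
The first is $\cR_\sW(z)+O(c)$ and the second is $\cR_\sW(y'z)+O(c^{-1})$. Hence $\cR_\sW(z)=\cR_\sW(y'z)$. The $y_i'$ are multiplicatively independent, so $\cR_\sW(z)=\cR_\sW(0)=\cV_\sW$.
\end{proof}

\section{The product formula}\label{sec:prod}

\subsection{Two coproducts}
By an \emph{$\cS$-operator} of degree $j$ we mean a family of linear maps $\cF_d\to\cF_{d+j+b}\otimes\cS_{n,b}$, for all $d,n,b$. We call it \emph{raising} if, for each $n$, the $b$ which occur are bounded below. We call it \emph{lowering} if they are bounded above. Left multiplication by raising operators and right multiplication by lowering operators involve only finite sums. All the products below are of this kind.

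The matrix entries of $\xi[X]$ are symmetric Laurent polynomials. So $L=\sum_X\xi[X]$, summed over all dimension vectors, is an $\cS$-operator. Expanding it in the orthogonal basis of Theorem \ref{thm:negut} gives
\begin{equation}\label{Lfact}
L=\prod_{\mu\in\BQ}^{\longrightarrow}L_\mu,\qquad L_\mu=\exp\Bigl(\sum_{b/a=\mu}\sum_iF^{(i)}_{a,b}\otimes P^{(i)}_{a,b}\Bigr).
\end{equation}

Put $\nu=\hbar^{-1}-1$ and $\widetilde X=X/\hbar$. For $f\in\cS$ define
\begin{align*}
\Delta(f)[X]&=\sum\int_{X'}f[X'+X]\;\ee\bigl((1-M)X'\ov{X'}-MX\ov{X'}\bigr)\;\Gamma[\nu X|0]\,\eta[X'],\\
\Delta'(f)[X]&=\sum\int_{X'}f[X'+\widetilde X]\;\ee\bigl((1-M)X'\ov{X'}-MX'\ov{\widetilde X}\bigr)\;\eta[X']\,\Gamma[0|-\nu M\ov{\widetilde X}].
\end{align*}
The sums are over the dimension vector of $X'$. The first integrand is expanded for $X\ll X'$ and the second for $X\gg X'$. Each term is then integrated as in the definition of $\rho$. Thus $\Delta(f)$ is raising and $\Delta'(f)$ is lowering.

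Distinct colours act on distinct tensor factors, so it suffices to prove the next two lemmas for $\ell=1$.

\begin{lemma}\label{lem:YD}
The maps $\Delta$ and $\Delta'$ are homomorphisms, and $\Delta(f)L=L\Delta'(f)$ for all $f\in\cS$.
\end{lemma}

\begin{proof}
For $\delta_\omega=\sum_k\omega^{-k}x^k$ we have
\[
\Delta(\delta_\omega)=\gamma\eta[\omega]\otimes1+\Gamma[\nu\omega|0]\otimes\delta_\omega,\qquad
\Delta'(\delta_\omega)=\gamma\eta[\omega]\otimes1+\Gamma[0|-\nu M/\omega]\otimes\delta_{\hbar\omega}.
\]
Evaluate $\Delta$ on $x^{k_1}*\dots*x^{k_n}$, and sum over the choice of the factors whose variables lie in $X'$. A pair $i<j$ contributes
\begin{itemize}
\item $\zeta(x_j/x_i)^{-1}$ if both variables lie in $X'$;
\item $\zeta(x_i/x_j)$ if both lie in $X$;
\item $1$ if $x_i\in X$ and $x_j\in X'$;
\item $\zeta(x_i/x_j)/\zeta(x_j/x_i)=\Exp(\nu Mx_j/x_i)$ if $x_i\in X'$ and $x_j\in X$.
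\end{itemize}
By \eqref{wick}, these are the factors occurring in $\Delta(x^{k_1})\cdots\Delta(x^{k_n})$. The same holds for $\Delta'$, with the last two cases exchanged. By Theorem \ref{thm:negut}(1), both maps are homomorphisms into $\cS$-operators.

It remains to check the relation for $f=\delta_\omega$. Both $\xi[X]\eta[\omega]$ and $\eta[\omega]\xi[X]$ equal $\prod_i\zeta(\omega/x_i)$ times the normally ordered product. The scalar is expanded at $\omega=0$ in the first case and at $\omega=\infty$ in the second. The difference of these expansions, multiplied by $\gamma$, is
\[
\sum_i\Bigl(\delta_\omega(x_i)\prod_{j\ne i}\zeta(x_i/x_j)-\delta_{\hbar\omega}(x_i)\prod_{j\ne i}\zeta(x_j/x_i)\Bigr).
\]
The normally ordered products of $\eta[\omega]$ with $\xi[\omega]$ and with $\xi[\hbar\omega]$ are $\Gamma[\nu\omega|0]$ and $\Gamma[0|-\nu M/\omega]$. Therefore
\[
\gamma L\eta[\omega]-\gamma\eta[\omega]L=\bigl(\Gamma[\nu\omega|0]\otimes\delta_\omega\bigr)L-L\bigl(\Gamma[0|-\nu M/\omega]\otimes\delta_{\hbar\omega}\bigr).\qedhere
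\]
\end{proof}

Write \eqref{Lfact} as $L=L_{>\mu}L_\mu L_{<\mu}$. The first factor is raising and the last is lowering.

\begin{lemma}\label{lem:slope}
Let $P$ be a linear combination of the $P^{(i)}_{a,b}$, for fixed $a,b$ with $b/a=\mu$. Then
\[
\Delta(P)L_{>\mu}=L_{>\mu}\bigl(\rho(P)\otimes1+1\otimes P\bigr).
\]
Moreover $[F^{(i)}_{a,b},E^{(i)}_{a,b}]=1-\hbar^{-b}$, and all other commutators of operators of slope $\mu$ vanish.
\end{lemma}

\begin{proof}
Say that a component with values in $\cS_{n,b'}$ has \emph{excess} $b'-\mu n$. By the estimates in Theorem \ref{thm:negut}(2),
\begin{align*}
\Delta(P)&=\rho(P)\otimes1+1\otimes P+(\text{positive excess}),\\
\Delta'(P)&=\rho(P)\otimes1+\hbar^{-b}\otimes P+(\text{negative excess}).
\end{align*}
Also $L_{>\mu}-1$ has positive excess, $L_\mu$ has excess zero, and $L_{<\mu}-1$ has negative excess. Lemma \ref{lem:YD} gives
\[
L_{>\mu}^{-1}\Delta(P)L_{>\mu}\cdot L_\mu=L_\mu\cdot L_{<\mu}\Delta'(P)L_{<\mu}^{-1}.
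\]
The left side has excess $\ge0$ and the right side has excess $\le0$. So each side equals its part of excess zero. This proves the first claim, and also
\[
(\rho(P)\otimes1+1\otimes P)L_\mu=L_\mu(\rho(P)\otimes1+\hbar^{-b}\otimes P).
\]
Comparing the coefficients of the generators of slope $\mu$ gives the commutators $[F,E]$. The $E$'s commute among themselves by Theorem \ref{thm:negut}(2), and so do the $F$'s.
\end{proof}

\subsection{A twisted trace}\label{sec:psi}
Let $\phi$ be the automorphism of $\cS$ given by $(\phi f)[X]=z^Xf[\ft X]$. Since $\ft$ has colour $1$,
\begin{equation}\label{phi}
\phi P^{(i)}_{a,b}=z_{i-1}^a\ft^b\,P^{(i-1)}_{a,b}.
\end{equation}
Put $\cM_D=\prod_{n,b}\cF_{D+b}\otimes\cS_{n,b}$. The algebra $\cS$ acts on $\bigoplus_D\cM_D$ on the left through $\Delta$, and on the right by multiplication. Define
\[
\Theta(v\otimes f)=\Delta(\phi f)(v\otimes1).
\]
We have $b\ge-D$ in $\cM_D$. So $\Theta$ is a continuous endomorphism of $\cM_D$, once we allow coefficients which are power series in $\ft$ and in $z_i'=z_i\ft^{-|D|}$. It is the identity on the part $n=0$. On the part $n>0$ it lies in the ideal generated by the $z_i'$. Hence the powers $\Theta^N$ converge to a continuous map $\Psi\colon\cM_D\to\cF_D$. It satisfies $\Psi\Theta=\Psi$ and $\Psi(v\otimes1)=v$.

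\begin{lemma}\label{lem:cyc}
We have $\Psi(mg)=\Psi(\Delta(\phi g)m)$ for all $m\in\cM_D$ and $g\in\cS$.
\end{lemma}

\begin{proof}
Let $\beta(m,g)$ be the difference of the two sides, so $\beta(m,1)=0$. Let $g\in\cS_n$ with $n>0$, and put $m'=\Delta(\phi g)(v\otimes1)$. Since $\Psi=\Psi\Theta$,
\[
\beta(v\otimes f,g)=\Psi(\Delta(\phi f)m')-\Psi(m'f)=-\beta(m',f).
\]
Now $m'$ has positive order in $z$. So if all values of $\beta$ have order at least $k$ in $z$, then by continuity they have order at least $k+1$. Thus $\beta=0$.
\end{proof}

\begin{lemma}\label{lem:PsiL}
We have $\Psi(Lv)=\cO(z)v$ for all $v\in\cF$.
\end{lemma}

\begin{proof}
Apply $\Theta$ repeatedly to $Lv=\sum\xi[R_0]v$. At step $j$, the current alphabet is written as $R_{j-1}=\ft Z_j$ with $Z_j=X_j+R_j$, and $X_j$ is integrated out. In the limit $Z_i=\sum_{k\ge i}\ft^{k-i}X_k$. At $s=\ft$ we therefore have $\sum_iZ_i=\sX$ and $\sum_{i\le j}Z_i\ov X_j=\Xi$. We obtain
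\[
\Psi(Lv)=\sum\int_{X_1,X_2,\dots}z^\sX\,\ee\Bigl(\sum_j(X_j-MZ_j)\ov X_j\Bigr)\;\cdots G_2G_1\,\xi[R_0]\,v,
\]
where $G_j=\Gamma[\nu R_j-X_j|M\ov X_j]$.

Since $\hbar^{-1}R_{i-1}=t_3Z_i$, the creation arguments to the right of $G_j$ add up to $Z_j+(t_3-1)\sum_{i\le j}Z_i$. By \eqref{wick}, normal ordering therefore turns the scalar factor into $\ee(\sum_jX_j\ov X_j-\sP_3\Xi)$. The sum of all creation arguments is $(t_3-1)\sX$. The sum of all annihilation arguments is $M\sum_k(1-\ft^{-k})\ov X_k=M(1-t_4)\ov\sX$. So the normally ordered operator is $\sA[\sX]$, and we have recovered \eqref{defO}.
\end{proof}

\begin{theorem}\label{thm:prod}
There is an identity $\cO(z)=\prod^{\longrightarrow}_{\mu\in\BQ}B_\mu(z)$.
\end{theorem}

\begin{proof}
Let $P$ be as in Lemma \ref{lem:slope}, and let $h$ be a polynomial in the generators of slope $\mu$. Lemmas \ref{lem:cyc} and \ref{lem:slope} give
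\[
\Psi L_{>\mu}(v\otimes hP)=\Psi L_{>\mu}\bigl(\rho(\phi P)v\otimes h+v\otimes h\,\phi P\bigr).
\]
Replace $P$ by $(1-\phi)^{-1}P$. This yields
\[
\Psi L_{>\mu}(v\otimes hP)=\Psi L_{>\mu}\Bigl(\sum_{k\ge1}\rho(\phi^kP)v\otimes h\Bigr).
\]
Use this rule to remove, one at a time, all the generators from $L_\mu v$. By \eqref{phi} and \eqref{Bmu}, the result is
\[
\Psi(L_{>\mu}L_\mu v)=\Psi(L_{>\mu}B_\mu v).
\]

Now work modulo terms of degree greater than $N$ in $z$, and let $v\in\cF_d$. Only slopes with denominator at most $N$ matter, and those below $-d$ act trivially on $v$. Induction upwards through this discrete set gives
\[
\Psi(Lv)=\Psi\Bigl(L_{>\mu}\prod^{\longrightarrow}_{\mu'\le\mu}B_{\mu'}\,v\Bigr).
\]
As $\mu\to+\infty$, the operator $\Psi L_{>\mu}$ on $\cF_d$ tends $\ft$-adically to the identity. Lemma \ref{lem:PsiL} completes the proof.
\end{proof}

\subsection{Evaluation of the factors}
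Put $\mathbf z=z_0\cdots z_{\ell-1}$ and
\[
\mathsf f(z)=\gamma\sum_{i\in\BZ_\ell}\sum_{k\ge1}z_{i-1}\cdots z_{i-k}+\frac{\mathbf z}{1-\mathbf z}\Bigl(\frac{t_3^\ell}{1-t_3^\ell}-\frac{\ft^\ell}{1-\ft^\ell}\Bigr).
\]
For $\ell=1$ this is $\mathsf c\,z/(1-z)$, where
\begin{equation}\label{c}
\mathsf c=\sum_{i=1}^4\frac1{1-t_i}-2=\frac1\sP\sum_{i=1}^4(t_i^{-1}-t_i)=-\frac{[t_1t_2][t_1t_3][t_2t_3]}{[\ft][t_1][t_2][t_3]}.
\end{equation}

\begin{prop}\label{prop:eval}
For every $\ell$ we have $\cO(z)1=\Exp(\mathsf f(z))$. For $\ell=1$ we have $\cO(z)=\Exp(\mathsf f(z))\,\sB(z)$.
\end{prop}

\begin{proof}
Fix $(a,b)$ with $b\ne0$. On the span of the $P^{(i)}_{a,b}$ consider the matrix
\[
g=1+(1-\hbar^{-b})\frac\phi{1-\phi}=\frac{1-\hbar^{-b}\phi}{1-\phi},\qquad \det g=\frac{1-\mathbf z^at_3^{\ell b}}{1-\mathbf z^a\ft^{\ell b}}.
\]
Diagonalise $\phi$ over an extension of scalars. By Lemma \ref{lem:slope}, the factor of $B_\mu$ indexed by $(a,b)$ is computed by the identities
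\[
\sum_m\frac{c^m}{m!}x^m\partial_x^m\,x^k=(1+c)^kx^k,\qquad \sum_m\frac{(-c)^m}{m!}\partial_x^m\,x^{m+k}=(1+c)^{-k-1}x^k.
\]
For $b<0$, it is the linear substitution $g$ in the creation operators $E^{(i)}_{a,b}$. For $b>0$, it is $(\det g)^{-1}$ times the contragredient substitution in the $F^{(i)}_{a,b}$. The product of these determinants is the plethystic exponential of the second summand of $\mathsf f$. For $\ell=1$, the substitutions are the operators $C_\mu$.

By \eqref{macd}, both claims now follow if $c_ac_a'=\psi^a(\gamma)/a$. To prove this, take $\ell=1$ and put $\theta_a=c_ac'_a-\psi^a(\gamma)/a$. What we have shown gives
\[
\log\bigl(\cO(z)1\bigr)=\sum_{a\ge1}\frac{z^a}{1-z^a}\Bigl(\frac{\psi^a(\mathsf c)}a+\theta_a\Bigr).
\]
By \eqref{defO}, $\cO(z)1$ is a power series symmetric in $t_1,t_2,t_3$, and so is $\mathsf c$. Hence $\theta_a$ is a symmetric power series. It does not involve $t_3$, so it is constant.

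At $t_1=t_2=t_3=0$, each integrand in $I_\bn(1)$ is $\ee(-\sum_{k<j}X_k\ov X_j)$, whose integral is $1$ by homogeneity. So $\cO(z)1=\prod_k(1-z^k)^{-1}$ there. Since $\mathsf c=1$ at this point, $\theta_a=0$.
\end{proof}

\section{The elliptic DT partition function}\label{sec:ell}

\subsection{Proof of Theorem \ref{thmC}}
Combine \eqref{Ztrace} with Theorems \ref{thm:conj} and \ref{thm:prod}. \qed

\smallskip
At $u=0$ only $\cF_0$ contributes to the traces. So Proposition \ref{prop:eval} gives the K-theoretic series as $\mathsf Z^0=\Exp(\mathsf f(z)-\mathsf f(yz))$.

\subsection{Proof of Theorem \ref{thmA}}
Take $\ell=1$, $U=t_4W$ and $u_k=p^k$, and replace $q$ by $(-1)^rq$. By \S\,\ref{sec:red}, $\mathsf Z^u$ is the elliptic DT series. We have $\Sigma_u=p^{\deg}$, $z=\ft^{r/2}q$ and $yz=\ft^{-r/2}q$. The operator $\cV$ of \eqref{framing} is the one in the Introduction.

By Proposition \ref{prop:eval}, we may replace $\cO$ by $\sB$ in Theorem \ref{thmC}, at the cost of the scalar $\Exp(\mathsf f(z)-\mathsf f(yz))$. By \eqref{c},
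\[
\mathsf f(z)-\mathsf f(yz)=\frac{\mathsf c\,q\,[\ft^r]}{(1-\ft^{r/2}q)(1-\ft^{-r/2}q)}=\mathsf F_r.
\]
The denominator is evaluated by \eqref{trace}. \qed

\subsection{Proof of Corollary \ref{corB}}
(1) On the line $\cF_1$, only the slopes $0$ and $\pm1/a$ act nontrivially. For the one-box partition,
\[
\gamma(D_\lambda\ov D_\lambda-1)=t_1+t_2-t_1^{-1}-t_2^{-1}.
\]
Hence $\sB(z)$ acts on $\cF_1$ by
\[
\prod_{a\ge1}\prod_{i=1}^4\frac{1-z^at_i^{-1}}{1-z^at_i}=\Exp(-\sP\,\mathsf f(z)).
\]
The diagonal entry of $\cV$ on $\cF_1$ is $1-(1-\ft)W\ov W/\sP_3$. This gives the stated expansion.

The coefficient of $p$ in the plethystic logarithm is the coefficient of $p$ inside the large parentheses. Take $t$ generic with $|\ft|=1$ and $|t_1|<1$. The product above shows that $\Exp(-\sP\,\mathsf F_r)$ is meromorphic on $|q|<1$, with infinitely many zeros. So it is not rational in $q$.

(2) The matrix entries of $\sB(z)^{\pm1}$ lie in $\BQ(t_1,t_2)[\ft^{\pm1}][[z]]$. Those of $\cV$, and the coefficients of $\Exp(\mathsf F_r)$, are regular at every value $\ft\in\mathbb C^*$ for generic $t_1,t_2$. So Theorem \ref{thmA} can be specialised.

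If $\ft^r=1$, the two arguments of $\sB$ coincide. Since $\sB$ preserves degrees, the two factors cancel in the trace, and the series equals $\Exp(\mathsf F_r)$. If $\ft^r\ne1$, the coefficient of $pq$ in (1) is
\[
[\ft^r]\,\Bigl(1-\frac{(1-\ft)W\ov W}{\sP_3}\Bigr)\sum_{i=1}^4(t_i-t_i^{-1}),
\]
which is nonzero. \qed

\begin{thebibliography}{99}
\bibitem{ABRR} D.~Arnaudon, E.~Buffenoir, E.~Ragoucy and Ph.~Roche, \emph{Universal solutions of quantum dynamical Yang--Baxter equations}, Lett. Math. Phys. 44 (1998).
\bibitem{AK} H.~Awata and H.~Kanno, \emph{Quiver matrix model and topological partition function in six dimensions}, JHEP (2009).
\bibitem{BBPT} F.~Benini, G.~Bonelli, M.~Poggi and A.~Tanzini, \emph{Elliptic non-Abelian Donaldson--Thomas invariants of $\mathbb C^3$}, arXiv:1807.08482.
\bibitem{BS} I.~Burban and O.~Schiffmann, \emph{On the Hall algebra of an elliptic curve, I}, Duke Math. J. 161 (2012).
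\bibitem{CKM} Y.~Cao, M.~Kool and S.~Monavari, \emph{A Donaldson--Thomas crepant resolution conjecture on Calabi--Yau 4-folds}, arXiv:2301.11629.
\bibitem{EV} P.~Etingof and A.~Varchenko, \emph{Dynamical Weyl groups and applications}, Adv. Math. 167 (2002).
\bibitem{FM} N.~Fasola and S.~Monavari, \emph{Tetrahedron instantons in Donaldson--Thomas theory}, arXiv:2306.07145.
\bibitem{FMR} N.~Fasola, S.~Monavari and A.~T.~Ricolfi, \emph{Higher rank K-theoretic Donaldson--Thomas theory of points}, Forum Math. Sigma 9 (2021), arXiv:2003.13565.
\bibitem{FHHSY} B.~Feigin, K.~Hashizume, A.~Hoshino, J.~Shiraishi and S.~Yanagida, \emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, J. Math. Phys. 50 (2009).
\bibitem{Hua} J.~Hua, \emph{Counting representations of quivers over finite fields}, J. Algebra 226 (2000).
\bibitem{KN} T.~Kimura and G.~Noshita, \emph{Gauge origami and quiver W-algebras}, arXiv:2310.08545.
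\bibitem{KR} M.~Kool and J.~V.~Rennemo, \emph{Proof of a magnificent conjecture}, arXiv:2507.02852.
\bibitem{KLT} N.~Kuhn, H.~Liu and F.~Thimm, \emph{Wall-crossing for invariants of equivariant 3CY categories}, arXiv:2512.23012.
\bibitem{Mo} S.~Monavari, \emph{Canonical vertex formalism in DT theory of toric Calabi--Yau 4-folds}, J. Geom. Phys. 174 (2022).
\bibitem{Ne1} A.~Negu\c t, \emph{The shuffle algebra revisited}, IMRN (2014), arXiv:1209.3349.
\bibitem{Ne2} A.~Negu\c t, \emph{The $R$-matrix of the quantum toroidal algebra}, arXiv:2005.14182.
\bibitem{NP} N.~Nekrasov and N.~Piazzalunga, \emph{Magnificent four with colors}, Comm. Math. Phys. 372 (2019).
\bibitem{Ok} A.~Okounkov, \emph{Lectures on K-theoretic computations in enumerative geometry}, arXiv:1512.07363.
\bibitem{OS} A.~Okounkov and A.~Smirnov, \emph{Quantum difference equation for Nakajima varieties}, Invent. Math. 229 (2022).
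\bibitem{SV} O.~Schiffmann and E.~Vasserot, \emph{The elliptic Hall algebra and the K-theory of the Hilbert scheme of $\BA^2$}, Duke Math. J. 162 (2013).
\bibitem{Te} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).
\bibitem{Th} F.~Thimm, \emph{K-theoretic Donaldson--Thomas theory of $[\mathbb C^2/\mu_r]\times\mathbb C$ and factorization}, arXiv:2404.15820.
\end{thebibliography}

\end{document}
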